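\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Fixation in 2D slabs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Damron, Kogan, Newman and Sidoravicius determined when zero-temperature Glauber dynamics on $\Z^2\times\{0,\ldots,k-1\}$, $k\geq 2$, fixates: exactly for $k=2$ with free boundary conditions, and exactly for $k=2,3$ with periodic ones. We give a short, self-contained proof of the whole classification. Fixation in both periodic cases comes from one inequality for the set where two levels disagree. Non-fixation in all remaining cases comes from one finite pattern.
\end{abstract}

\section{Introduction}

In the coarsening model, each vertex of a graph carries a spin $\pm1$ and repeatedly adopts the majority value among its neighbors, settling ties with a fair coin. The basic question is whether a spin eventually stops changing. When the initial spins are independent and unbiased, no spin does so on $\Z$ \cite{A83} or on $\Z^2$ \cite{NNS00}. As a step toward $\Z^3$, Damron, Kogan, Newman and Sidoravicius \cite{DKNSa} considered slabs, and found that the answer depends on both the thickness $k$ and the boundary conditions.

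Their proof occupies two papers. The first \cite{DKNSa} covers everything except the periodic slabs with $k=3$ and $k=4$, which are the hardest cases and are settled in the second \cite{DKNSb}. For $k=3$, the argument there uses planar connectivity and minimal recurrent clusters to show that a fixated column is monochromatic. It then rules out a series of local configurations to show that fixation passes from a column to its neighbors. The periodic slab with $k=2$ has its own proof in each paper, by bootstrap percolation in \cite{DKNSa} and without it in \cite{DKNSb}.

Here we treat the periodic slabs with $k=2$ and $k=3$ together, with no analysis of local configurations. Consider the set of columns in which two given levels disagree. A count of edges shows that the dynamics can erode this set by the rule of bootstrap percolation. We erode it all around one of its points, while \emph{leaving that point alone}. The same count then produces an energy-lowering flip, and such flips are unavailable at large times. For non-fixation we start from the periodic slab with $k=4$ and give a pattern whose stability can be checked in a few lines. Every other case follows by repeating a level or deleting edges.

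Several ingredients are borrowed, although we prove all that we use. Lemma~\ref{lma: energy} is due to Nanda, Newman and Stein \cite{NNS00}, and Lemma~\ref{lma: limit} is a form of the recurrence principle used throughout \cite{DKNSa,DKNSb}. Frozen blocks serve as bootstrap seeds in \cite{DKNSa}, recurrent clusters are shrunk by flips in \cite{DKNSb}, and Lemma~\ref{lma: growth} adapts the argument of Straley and van Enter \cite{VE87}. Trapping a row of spins between two opposite plates anchored by pillars is also an idea of \cite{DKNSa}, and the first example for the periodic slab with $k=4$ is in \cite{DKNSb}. Our contributions are Lemma~\ref{lma: count}, its use to isolate a point, and the arrangement of stripes that lets one pattern serve for all thicknesses.

\subsection{The model and definitions}

For $k\geq2$, let $S_k$ be the nearest-neighbor graph on $\Z^2\times\{0,\ldots,k-1\}$. This is the slab with \emph{free} boundary conditions. For \emph{periodic} boundary conditions, add an edge from $(x,k-1)$ to $(x,0)$ for each $x\in\Z^2$. When $k=2$ this doubles the vertical edges, so every site of a periodic slab has degree $6$. We call $\Z^2\times\{i\}$ \emph{level $i$} and $\{x\}\times\{0,\ldots,k-1\}$ the \emph{column over $x$}.

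In a configuration $\eta\in\{-1,1\}^{S_k}$, an edge is \emph{unsatisfied} if its endpoints have different spins. Let $d_v(\eta)$ be the number of unsatisfied edges at the site $v$. A flip of the spin at $v$ is
\[
\text{\emph{legal} if } d_v(\eta)\geq \tfrac12\deg v\ ,\qquad
\text{\emph{energy-lowering} if } d_v(\eta)>\tfrac12\deg v\ .
\]
The process $\sigma(t)$ starts from independent spins, each equal to $+1$ with probability $p$. The sites have independent Poisson clocks of rate one. When its clock rings, a spin flips with probability $1$ if the flip is energy-lowering, with probability $1/2$ if it is legal but not energy-lowering, and otherwise stays as it is. We take paths to be right-continuous.

A site \emph{fixates} if it flips finitely many times, and $S_k$ \emph{fixates} if almost surely all its sites do.\footnote{This is the convention of the Classification Theorem in \cite{DKNSb}. The definition displayed in \cite{DKNSa} mentions only the origin. That is equivalent for periodic slabs, but in a free slab the two outer levels always fixate, by Lemma~\ref{lma: energy}.}

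Call a finite set $U$ of sites \emph{stable} if, at each site of $U$, more than half of the edges lead into $U$. If a stable set is monochromatic at time $0$, then none of its spins ever flips, since the first such flip would be illegal. For example, the four columns over a $2\times2$ square form a stable set.

\section{Main results}

Fix any $p\in(0,1)$. The following two theorems are stated in \cite{DKNSa} for $p=1/2$. They were completed, and extended to all $p\in(0,1)$, in \cite{DKNSb}. We prove the first in Section~\ref{sec: fixation}.

\begin{thm}\label{thm: fixation}
The free slab $S_2$ and the periodic slabs $S_2$ and $S_3$ fixate.
\end{thm}

The second is proved in Section~\ref{sec: blinkers}.

\begin{thm}\label{thm: blinkers}
The free slabs with $k\geq3$ and the periodic slabs with $k\geq4$ do not fixate. In each of them, almost surely, infinitely many sites fixate and infinitely many do not.
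\end{thm}

\section{Proof of Theorem~\ref{thm: fixation}}\label{sec: fixation}

The first two lemmas hold for every $k$ and both boundary conditions.

\begin{lma}\label{lma: energy}
Almost surely, each site has finitely many energy-lowering flips.
\end{lma}

\begin{proof}
Let $N_t(v)$ count the energy-lowering flips of $v$ up to time $t$. For an edge $e$ at $v$, let $m_t(v,e)$ be the net change in the indicator that $e$ is unsatisfied caused by flips of $v$ up to time $t$. Both are integrable, being dominated by the number of clock rings at $v$. Let $C$ be a column, and let $B$ contain one edge from each class of edges modulo horizontal translations, so that $|B|\leq3k$. Then
\[
-3k\ \leq\ \sum_{e\in B}\sum_{v\in e}\E\, m_t(v,e)
\ =\ \sum_{v\in C}\sum_{e\ni v}\E\, m_t(v,e)
\ \leq\ -\sum_{v\in C}\E N_t(v)\ .
\]
Indeed, the first double sum is the expected change in the number of unsatisfied edges of $B$. The equality holds because each double sum runs once through the pairs $(v,e)$ modulo translations. The last inequality holds because a flip of $v$ changes $d_v$ by $\deg v-2d_v$, which is never positive and is at most $-1$ for an energy-lowering flip. Now let $t\to\infty$.
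\end{proof}

In the free slab $S_2$ all degrees are $5$, so every flip is energy-lowering and this case of the theorem is proved.

Let $\cL$ be the random set of \emph{limit points} of $\sigma(t)$ as $t\to\infty$, in the product topology. Thus $\eta\in\cL$ if, for every finite set $\Lambda$ of sites, $\sigma(t)=\eta$ on $\Lambda$ at arbitrarily large times. By compactness, $\cL$ is nonempty.

\begin{lma}\label{lma: limit}
Almost surely, $\cL$ is closed under legal flips, and no configuration in $\cL$ admits an energy-lowering flip.
\end{lma}

\begin{proof}
Fix a site $v$, a finite set $\Lambda$ containing $v$ and its neighbors, and $\xi\in\{-1,1\}^\Lambda$ in which the flip at $v$ is legal. From any configuration equal to $\xi$ on $\Lambda$, there is probability at least $\frac12e^{-|\Lambda|}$ that the next unit of time contains exactly one ring in $\Lambda$, and that this ring flips $v$. Apply the strong Markov property at successive visits to $\xi$, spaced at least one unit apart. We find that almost surely, if $\xi$ appears at arbitrarily large times, then $v$ flips out of $\xi$ infinitely often.

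This holds simultaneously for the countably many triples $(v,\Lambda,\xi)$. If a flip at $v$ is legal in $\eta\in\cL$, take $\xi=\eta|_\Lambda$ with $\Lambda$ arbitrarily large. It follows that the flipped configuration is in $\cL$ and, by Lemma~\ref{lma: energy}, that the flip is not energy-lowering.
\end{proof}

For the rest of this section the slab is periodic and $k\in\{2,3\}$. Fix two distinct levels $i,j$ and define their \emph{disagreement set}
\[
D(\eta)=\{y\in\Z^2:\eta_{(y,i)}\neq\eta_{(y,j)}\}\ .
\]
If $y\in D(\eta)$, then flipping either $(y,i)$ or $(y,j)$ removes $y$ from this set and makes no other change to it.

\begin{lma}\label{lma: count}
Suppose that $y\in D(\eta)$ has $m$ neighbors in $\Z^2\setminus D(\eta)$. If $m\geq2$, then one of $(y,i)$, $(y,j)$ has a legal flip. If $m=4$, then one of them has an energy-lowering flip.
\end{lma}

\begin{proof}
We claim that
\begin{equation}\label{eq: count}
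d_{(y,i)}(\eta)+d_{(y,j)}(\eta)\ \geq\ m+3\ .
\end{equation}
Each of the $m$ neighbors carries the same spin on levels $i$ and $j$, so it contributes $1$ to the left side. If $k=2$, the double edge between $(y,i)$ and $(y,j)$ contributes $4$. If $k=3$, the edge between them contributes $2$, and the third site of the column disagrees with one of them and contributes $1$. This proves \eqref{eq: count}. The larger term on its left side is therefore at least $3$ when $m\geq2$, and at least $4$ when $m=4$.
\end{proof}

Let $F\subset\Z^2$ be the union of all $2\times2$ squares over which every spin is $+1$ at time $0$. These spins never flip, so
\begin{equation}\label{eq: seeds}
F\cap D(\eta)=\emptyset\quad\text{for all }\eta\in\cL\ .
\end{equation}
A \emph{growth sequence} is a finite sequence of points of $\Z^2$, repetitions allowed, in which each term either belongs to $F$ or has two distinct neighbors among the earlier terms.

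\begin{lma}\label{lma: growth}
Almost surely, for every $x\in\Z^2$, some growth sequence contains the four neighbors of $x$ but not $x$ itself.
\end{lma}

\begin{proof}
Growth sequences can be concatenated. By symmetry it therefore suffices to find, almost surely, one that contains $(0,0)$ and avoids $(0,-1)$. All intervals below are intervals of integers.

Let $G$ be the event that $(0,0)\in F$ and that, for every $n\geq1$, both segments $\{n\}\times[0,n-1]$ and $[0,n-1]\times\{n\}$ meet $F$. On $G$, each square $[0,n]^2$ can be listed as a growth sequence: after $[0,n-1]^2$, list each of the two segments outward from one of its points in $F$, and then list $(n,n)$.

Each block $(2r,2s)+\{0,1\}^2$ has only plus spins over it at time $0$ with probability $q=p^{4k}$, independently of the others. The event $G$ occurs if this happens for $(r,s)=(0,0)$ and, for every $\ell\geq1$, for some $(\ell,s)$ with $0\leq s<\ell$ and some $(r,\ell)$ with $0\leq r<\ell$. Hence
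\[
\mathbb{P}(G)\ \geq\ q\prod_{\ell\geq1}\big(1-(1-q)^\ell\big)^2\ >\ 0\ .
\]
The law of $\sigma(0)$ is ergodic under the shift in the first coordinate. So, almost surely, the translate of $G$ by $(-a,0)$ occurs for some $a\geq0$. The square $[-a,0]\times[0,a]$ then gives the required sequence.
\end{proof}

We can now finish the proof. Fix a realization for which Lemmas~\ref{lma: limit} and~\ref{lma: growth} hold, and suppose that a site $(x,i)$ flips infinitely often. It disagrees with $(x,j)$ either just before or just after each flip. By compactness, $x\in D(\eta)$ for some $\eta\in\cL$.

Go through the sequence of Lemma~\ref{lma: growth} in order, modifying $\eta$ so that all terms visited so far lie outside $D(\eta)$. If the next term $y$ is already outside $D(\eta)$, do nothing. Otherwise $y\notin F$ by \eqref{eq: seeds}, so $y$ has two neighbors among the earlier terms, and these are outside $D(\eta)$. By Lemma~\ref{lma: count} a legal flip removes $y$ from $D(\eta)$, and by Lemma~\ref{lma: limit} the new configuration is still in $\cL$.

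Since the sequence avoids $x$, we end with a configuration in $\cL$ whose disagreement set contains $x$ and none of its four neighbors. By Lemma~\ref{lma: count} it admits an energy-lowering flip, contradicting Lemma~\ref{lma: limit}. As $x$ and $i$ were arbitrary, every site fixates. \qed

\section{Proof of Theorem~\ref{thm: blinkers}}\label{sec: blinkers}

We first work in the periodic slab $S_4$, with the pattern of Figure~\ref{fig: pattern}. The circled entries are monochromatic pillars running through all four levels. Away from the pillars, level~$0$ is plus, level~$2$ is minus, and levels~$1$ and~$3$ carry stripes of width two in perpendicular directions.

\begin{figure}[ht]
\centering
\small
\setlength{\arraycolsep}{3pt}
\[
\begin{array}{r|cccccc|}
\multicolumn{1}{c}{b} & \multicolumn{6}{c}{\text{level }0}\\ \cline{2-7}
5,6   & \cdot   & \cdot  & \cdot   & \oplus & \cdot   & \cdot  \\
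3,4   & \cdot   & \cdot  & \ominus & +      & \ominus & \cdot  \\
1,2   & \cdot   & \oplus & +       & +      & +       & \oplus \\
0     & \cdot   & \oplus & +       & +      & \ominus & \cdot  \\
-2,-1 & \ominus & +      & +       & +      & \ominus & \cdot  \\
-4,-3 & \cdot   & \oplus & +       & \oplus & \cdot   & \cdot  \\
-6,-5 & \cdot   & \cdot  & \ominus & \cdot  & \cdot   & \cdot  \\ \cline{2-7}
\end{array}
\qquad
\begin{array}{r|cccccc|}
\multicolumn{1}{c}{b} & \multicolumn{6}{c}{\text{level }1}\\ \cline{2-7}
5,6   & \cdot   & \cdot  & \cdot   & \oplus & \cdot   & \cdot  \\
3,4   & \cdot   & \cdot  & \ominus & -      & \ominus & \cdot  \\
1,2   & \cdot   & \oplus & +       & +      & +       & \oplus \\
0     & \cdot   & \oplus & \star   & \star  & \ominus & \cdot  \\
-2,-1 & \ominus & -      & -       & -      & \ominus & \cdot  \\
-4,-3 & \cdot   & \oplus & +       & \oplus & \cdot   & \cdot  \\
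-6,-5 & \cdot   & \cdot  & \ominus & \cdot  & \cdot   & \cdot  \\ \cline{2-7}
\end{array}
\]
\[
\begin{array}{r|cccccc|}
\multicolumn{1}{c}{b} & \multicolumn{6}{c}{\text{level }2}\\ \cline{2-7}
5,6   & \cdot   & \cdot  & \cdot   & \oplus & \cdot   & \cdot  \\
3,4   & \cdot   & \cdot  & \ominus & -      & \ominus & \cdot  \\
1,2   & \cdot   & \oplus & -       & -      & -       & \oplus \\
0     & \cdot   & \oplus & -       & -      & \ominus & \cdot  \\
-2,-1 & \ominus & -      & -       & -      & \ominus & \cdot  \\
-4,-3 & \cdot   & \oplus & -       & \oplus & \cdot   & \cdot  \\
-6,-5 & \cdot   & \cdot  & \ominus & \cdot  & \cdot   & \cdot  \\ \cline{2-7}
\end{array}
\qquad
\begin{array}{r|cccccc|}
\multicolumn{1}{c}{b} & \multicolumn{6}{c}{\text{level }3}\\ \cline{2-7}
5,6   & \cdot   & \cdot  & \cdot   & \oplus & \cdot   & \cdot  \\
3,4   & \cdot   & \cdot  & \ominus & +      & \ominus & \cdot  \\
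1,2   & \cdot   & \oplus & -       & +      & -       & \oplus \\
0     & \cdot   & \oplus & -       & +      & \ominus & \cdot  \\
-2,-1 & \ominus & +      & -       & +      & \ominus & \cdot  \\
-4,-3 & \cdot   & \oplus & -       & \oplus & \cdot   & \cdot  \\
-6,-5 & \cdot   & \cdot  & \ominus & \cdot  & \cdot   & \cdot  \\ \cline{2-7}
\end{array}
\]
\caption{The sign of the site $(a,b,z)$ on each level $z$. From left to right, the six entries of a row correspond to $a\in\{-3,-2\}$, $\{-1,0\}$, $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, $\{7,8\}$. Thus an entry stands for a $2\times2$ square of sites, except in the row $b=0$, where it stands for two sites. No sign is prescribed at dots or stars.}
\label{fig: pattern}
\end{figure}

We check that every signed site has at least four neighbors of its own sign, so that the plus sites and the minus sites each form a stable set.
\begin{enumerate}
\item Each pillar stands on a $2\times2$ or $2\times3$ rectangle. A site in it has two vertical and at least two horizontal neighbors in the same pillar.

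\item An uncircled signed site on level $1$ or $3$ lies in a monochromatic stripe of width two, both ends of which are in pillars. This gives it three neighbors of its own sign. Its vertical neighbors, on levels $0$ and $2$, have opposite signs, and one of them is the fourth.

\item An uncircled signed site on level $0$ has at least three horizontal plus neighbors. Eight of the ten uncircled entries have a plus in the same position on level $1$ or $3$, which supplies the fourth. The other two cover $\{1,2\}\times\{-2,-1,0\}$, and there all four horizontal neighbors are plus. Level $2$ follows by symmetry, because the map $(a,b,z)\mapsto(5-a,\,-b,\,(2-z)\bmod 4)$ reverses every sign of the pattern.
\end{enumerate}

The same pattern serves for the other slabs. For the periodic slab with $k\geq5$, put a copy of level $3$ on each of the levels $3,\ldots,k-1$. Each vertical neighbor of a signed site is then either marked as before or replaced by a copy of that site, so there are still four neighbors of the same sign. The free slab with $k\geq4$ is obtained from the periodic one by deleting the edges between levels $k-1$ and $0$. The free slab with $k=3$ is obtained from the periodic $S_4$ by deleting level $3$. In both cases, a signed site that loses a neighbor has degree $5$ and keeps at least three neighbors of its own sign. So the two sets are stable in every slab of the theorem.

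Suppose that $\sigma(0)$ agrees with the pattern. Then the signed sites never flip, and every configuration in $\cL$ agrees with the pattern too. Write $u_a=(a,0,1)$, so that $u_0$ is plus, $u_5$ is minus and $u_1,\ldots,u_4$ are the starred sites. Each starred site $u_a$ has two plus neighbors, $(a,1,1)$ and $(a,0,0)$, and two minus neighbors, $(a,-1,1)$ and $(a,0,2)$.

Starting from any $\eta\in\cL$, we can set $u_1,u_2,u_3,u_4$ to plus in this order by legal flips, since each has three plus neighbors when its turn comes. In the reverse order, we can set them all to minus. By Lemma~\ref{lma: limit}, each of these four spins takes both values on $\cL$, so it flips infinitely often.

Finally, the pattern prescribes finitely many spins, so it has positive probability. Its disjoint horizontal translates are independent, and hence almost surely infinitely many of them appear in $\sigma(0)$. Each one provides sites that fixate and sites that do not. \qed

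\end{document}
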